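# Where a Quantum Reservoir Works at Scale: A Provable Operating Band

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantum reservoir computer trains only a linear readout, so its usefulness is decided by physical controls that are fixed in advance. Four-qubit simulations with exact expectation values have shown that good settings of drive, coupling, and damping form a band shared by several tasks. Whether this band survives larger systems and finite measurement budgets has remained open. We address the question analytically for the same architecture, with random mixers and independent inputs. For couplings that decrease as any power of the size $n$, a fixed number of noisy shots yields memory proportional to $n$ if and only if the damping is of order $1/n$ and the drive is of order $1/\sqrt n$. The coupling sets a third edge: at coupling $n^{-\alpha}$, the best memory per qubit decays exponentially in $1/\alpha$, with upper and lower bounds of the same form. Inside the band, one task-independent setting solves random linear tasks of depth $\tau$ with $O(\tau)$ qubits and random quadratic tasks with $O(\tau^2)$ qubits, using a constant number of shots. Both orders are optimal. The same drive and damping solve linear tasks at every coupling, at polynomial cost.

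**Index Terms:** quantum machine learning, reservoir computing, dissipative systems, memory capacity, shot noise

## I. Introduction

Reservoir computing drives an untrained dynamical system with a signal and fits a linear function of its measured state. In the quantum version [4], this avoids optimizing a circuit, but every measured feature must be estimated from repeated shots [6]. A setting that works on a few qubits is therefore useful only if its signal stays readable as the device grows. This leads to a design question: where should a large reservoir be operated when the number of shots cannot grow with it?

Existing work answers parts of this question. Scrambling reservoirs can require exponentially many measurements [7], [8], and depolarizing noise imposes a memory ceiling independent of size, which amplitude damping can escape [3]. Numerical studies relate performance to localization and scrambling [9]–[11]. Closest to our question, Baumann et al. [1] found a transferable operating band for a damped four-qubit ring and located it with a memory diagnostic. They left size scaling and finite shots open. Their later work [2] proves, at fixed size, that a drive proportional to the square root of the leak rate keeps the mixing of inputs bounded. It also leaves open how the signal scales with the number of qubits.

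For the architecture of [1], we determine this scaling. We establish (i) necessary and sufficient scalings of drive and damping for extensive memory, with sufficiency from a single shot; (ii) a coupling edge, with two-sided bounds; (iii) transfer across seeds and across linear and quadratic tasks, with the optimal order of qubits; and (iv) a nonempty band at every coupling. Results (i) and (ii) allow couplings polynomially larger than the damping, so interactions act strongly within one memory lifetime.

The proofs draw on established ideas. Classical networks gain extensive memory when their lifetime grows with their size [12], [13], and random eigenfrequencies sample the Fourier transform of the input [14]. From localization theory we take dressed spins [15], the hierarchy of split spectral lines [16], and rate equations for weak dissipation [17]. We also use secular averaging [18], random frequency modulation [19], and rare regions [22]. We do not assume many-body localization. The finite-order version we need is proved below, with errors independent of $n$.

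## II. Protocol

### A. Reservoir

The reservoir is a ring of $n$ qubits. An input $u$ triggers one rotation followed by $L$ identical layers:

$$
\Phi_u=(D_\gamma^{\otimes n}\circ \mathrm{Ad}_U)^L\circ \mathrm{Ad}_{e^{-i\beta uY}},\qquad
Y=\tfrac12\sum_jY_j,\qquad
U=\prod_j e^{-i\lambda Z_jZ_{j+1}}\bigotimes_jV_j. \tag{1}
$$

Here $\mathrm{Ad}_U\rho=U\rho U^\dagger$, and $D_\gamma$ is amplitude damping toward $|0\rangle$. The setting is $\theta=(\beta,\lambda,\gamma)$ with $\beta\in[0,\pi]$, $\lambda\ge0$, and $\gamma\in(0,1]$.

A *seed* is a choice of the frozen mixers $V_j$, which we take to be independent and Haar random. Up to a phase, $V_j=e^{-i\phi_j a_j\cdot\sigma/2}$. The axis $a_j$ is uniform on the sphere, and the angle $\phi_j$ is independent of it, with density $(1-\cos\phi)/\pi$ on $[0,\pi]$.

The products $K^\dagger K'$ of Kraus operators of $D_\gamma$ span all $2\times2$ matrices. Hence no two outputs of $D_\gamma^{\otimes n}$ are orthogonal, and by compactness this channel strictly contracts trace distance. The reservoir therefore has a unique state $\rho(u_1,u_2,\dots)$ for each input history. We index inputs by age, so $u_1$ is the newest.

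### B. Configuration

Inputs are independent and uniform on $[-1,1]$, with variance $v=1/3$. The state is prepared $S$ times and measured in the computational basis. Each bit is misread independently with probability $\varepsilon<1/2$. The $2n$ features are the sample means of $Z_j$ and $Z_jZ_{j+1}$.

### C. Tasks and Metric

A task is a function $y$ of the inputs. Its normalized mean-squared error, $\mathrm{NMSE}(y)$, is the least mean-squared error of an affine readout, divided by $\operatorname{Var}y$. The error is averaged over inputs and shots. We use the linear and quadratic families of depth $\tau$,

$$
\mathcal F_1=\operatorname{span}\{u_k:k\le\tau\},\qquad
\mathcal F_2=\operatorname{span}\{u_ku_l:k<l\le\tau\}.
$$

A random task is uniform on the unit sphere of its family in $L^2$. The task-free diagnostic is the memory capacity, which we normalize and average over seeds:

$$
\mathrm{MC}=\sum_{k=1}^\tau\bigl(1-\mathrm{NMSE}(u_k)\bigr),\qquad M=\mathbb E\,\mathrm{MC}/\tau .
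$$

### D. Operating Band

We keep the frequency criterion of [1], with an absolute error threshold in place of a rank:

$$
B^{(i)}_{p,q}=\Bigl\{\theta:\Pr_{y\in\mathcal F_i,\ \text{seed}}[\mathrm{NMSE}(y)\le p]\ge q\Bigr\},\qquad 0<p,q<1 .
$$

For each seed, the residual error is a quadratic form in $y$. Its mean over a random task thus equals its mean over any orthonormal basis. Markov's inequality gives

$$
M\ge1-p(1-q)\ \Longrightarrow\ \theta\in B^{(1)}_{p,q}\ \Longrightarrow\ M\ge q(1-p). \tag{2}
$$

## III. Results

The band has an edge in each of the three controls.

**Theorem 1 (edges of the band).** *Fix $L,S,A\ge1$, $0<\varepsilon<1/2$, and $\alpha>0$. Let $\tau\to\infty$ with $\tau\le n\le A\tau$, and let the setting depend on $\tau$, with $\lambda\le\tau^{-\alpha}$.*

*(a) If $\beta^2\tau$ or $\gamma\tau$ tends to $0$ or to $\infty$, then $M\to0$.*

*(b) If $\beta^2\tau$ and $\gamma\tau$ stay in $[1/\Lambda,\Lambda]$, then*

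$$\liminf M\ge c\,e^{-C/\alpha},$$

*where $c,C>0$ depend only on $L,\Lambda,\varepsilon$. This part also holds for $\varepsilon=0$.*

*(c) If $\lambda=\tau^{-\alpha}$, then for every choice of drive and damping,*

$$\limsup M\le C'(\pi/4)^{2/\alpha},$$

*where $C'$ depends only on $L,S,A,\varepsilon$.*

Parts (a) and (b) characterize extensive memory, and (b) includes $S=1$. By (2), the band at large $\tau$ is confined to $\beta\asymp n^{-1/2}$ and $\gamma\asymp n^{-1}$. Its coordinates move with the size, while $\beta\sqrt n$ and $\gamma n$ stay of order one.

Each edge has a mechanism. A qubit stores one frequency component of the input history. Too little drive leaves that component below the shot noise, and too much drive or damping erases it early. Damping that is weak relative to the drive fails to maintain the polarization on which inputs are written. Finally, a spin at distance $\ell$ splits the qubit's frequency by order $\lambda^\ell$. About $2/\alpha$ neighbors produce splittings resolvable within $\tau$ steps, and each one divides the signal further.

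The region selected by memory contains settings that serve whole task families.

**Theorem 2 (transfer).** *Fix $L$, $0\le\varepsilon<1/2$, $\alpha>0$, and $p,q\in(0,1)$. There are $b,\kappa,A,S_0>0$ such that the following holds for all large $\tau$, all $S\ge S_0$, and all settings with*

$$1\le\gamma\tau\le2,\qquad b\le\beta^2\tau\le2b. \tag{3}$$

*(a) If $\lambda\le\tau^{-\alpha}$ and $n\ge A\tau$, then $\theta\in B^{(1)}_{p,q}$.*

*(b) If $\lambda\le\kappa/\tau$ and $n\ge A\tau^2$, then $\theta\in B^{(2)}_{p,q}$.*

*(c) If $n\ge A\tau^5$, then $\theta\in B^{(1)}_{p,q}$ for every $\lambda$.*

The orders in (a) and (b) cannot be improved by any setting or number of shots. Capacities for orthogonal tasks sum to at most the number of features [5], so a nonempty $B^{(i)}_{p,q}$ requires $2n\ge q(1-p)\dim\mathcal F_i$. The constants $A$ and $S_0$ depend on $\alpha$, as Theorem 1(c) requires.

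The dynamical ablations of [1] have exact counterparts. Vanishing damping is an edge in Theorem 1(a). Without mixers, conjugation by $Z^{\otimes n}$ turns $\Phi_u$ into $\Phi_{-u}$ and preserves the measurement. The feature distribution is then even in the input history, so $\mathrm{MC}=0$. With dephasing or depolarizing noise, the maximally mixed state is stationary under every input and stores nothing, as is known for unital reservoirs [20].

## IV. Discussion

The operating band persists at large size and at a fixed number of shots. Readable memory costs a constant number of qubits per recalled input, and the memory diagnostic identifies the drive and damping scales at which this happens. The task enters the choice of setting only through its depth, degree, and required accuracy.

Several limits remain. The theorems are asymptotic and do not reproduce the four-qubit ranks of [1]. They concern the stationary state, optimal readout weights, and independent inputs, so washout time, training cost, and forecasting of correlated signals are not covered. The upper bounds use a positive readout error, which may be arbitrarily small but must be fixed. At constant coupling we prove sufficiency only, and we do not claim that $\tau^5$ is optimal. No quantum advantage is claimed.

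## Appendix A. Local Response

Write $\Gamma=\gamma+\beta^2$. Operator norms are spectral norms, and $\|\cdot\|_m$ is the $L^m$ norm over inputs. Constants never depend on $n$, $\tau$, the setting, or the mixers. They may depend on $L$ and on the window parameters $d,r,\eta$ below, unless stated otherwise.

Let $\Psi_u$ be the adjoint of $\Phi_u$ and $\Psi=\mathbb E\Psi_u$. One step enlarges the support of an operator by at most $L$ sites on each side. Let $\langle O\rangle$ and $\langle O\rangle'$ be expectations in $\rho(u_1,u_2,\dots)$ and $\rho(u_2,u_3,\dots)$. Define

$$
R_k(O)=\langle(\Psi_{u_1}-\Psi)\Psi^{k-1}O\rangle',\qquad K_k(O)=\mathbb E[u_k\langle O\rangle].
$$

After shifting the inputs by $k-1$, $R_k(O)$ is the martingale increment $\mathbb E[\langle O\rangle\mid u_k,u_{k+1},\dots]-\mathbb E[\langle O\rangle\mid u_{k+1},\dots]$. Therefore

$$
\sum_k\|R_k(O)\|_2^2=\operatorname{Var}\langle O\rangle\le\|O\|^2,\qquad
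R_{k+1}(O)=R_k(\Psi O),\qquad
K_k(O)=\mathbb E[u_1R_k(O)]. \tag{A1}
$$

These identities bound errors at all lags without any information about the rest of the ring.

**Lemma 1.** *Let $\mathcal O$ be a space of operators on a bounded set of sites, containing the identity. Let $T:\mathcal O\to\mathcal O$ and $\mathcal J$ be linear maps fixing the identity, with $\mathcal J\mathcal O$ also supported on a bounded set. Suppose $\Gamma,\delta_1\le1$ and that, for some state $\mu$ and all $O\in\mathcal O$ with $\|O\|\le1$,*

$$
\|T^kO-\mu(O)\|\le Ce^{-c\Gamma k},\qquad \|\mathcal JO-O\|\le\delta_1,\qquad \|\Psi\mathcal JO-\mathcal JTO\|\le\delta_2 .
$$

*Put $\delta=\sqrt\Gamma+\delta_1+\delta_2/\Gamma$. Then, for these $O$ and $1\le H\le\infty$,*

$$
\Bigl(\sum_{k\le H}\bigl\|R_k(O)-i\beta u_1\langle[Y,T^kO]\rangle'\bigr\|_2^2\Bigr)^{1/2}
\le C\bigl(\sqrt\Gamma+\delta_1+\delta_2\min\{H,1/\Gamma\}\bigr), \tag{A2}
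$$

$$
|\mathbb E\langle O\rangle-\mu(O)|\le C\delta,\qquad
\operatorname{Var}\langle O\rangle\le C(\beta^2/\Gamma+\delta^2). \tag{A3}
$$

*Proof.* Subtract $\mu(O)$, so that $\|T^kO\|\le Ce^{-c\Gamma k}$. With $\mathcal E=\Psi\mathcal J-\mathcal JT$,

$$
\Psi^{k-1}\mathcal JO=\mathcal JT^{k-1}O+\sum_{l=0}^{k-2}\Psi^{k-2-l}\mathcal ET^lO. \tag{A4}
$$

Applying $R_1$ gives

$$
R_k(\mathcal JO)=R_1(\mathcal JT^{k-1}O)+\sum_{l=0}^{k-2}R_{k-1-l}(\mathcal ET^lO).
$$

By (A1) and Minkowski's inequality, the last sum contributes at most $\sum_{l<H}\|\mathcal ET^lO\|\le C\delta_2\min\{H,1/\Gamma\}$ to the norm in (A2). Replacing $\mathcal JO$ by $O$ on the left costs at most $\delta_1$.

For local $X$, expanding the input rotation gives $(\Psi_u-\Psi)X=i\beta u[Y,\Psi X]+O(\beta^2\|X\|)$. Hence

$$
R_1(\mathcal JT^{k-1}O)=i\beta u_1\langle[Y,T^kO]\rangle'+O\bigl(\beta(\beta+\delta_1+\delta_2)e^{-c\Gamma k}\bigr).
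$$

Summing squares and using $\beta\le\sqrt\Gamma$ proves (A2). For the mean, take expectations in (A4), use $\mathbb E\langle\Psi X\rangle=\mathbb E\langle X\rangle$, and let $k\to\infty$. The variance bound follows from (A1) and (A2). ∎

We now construct $T$. Fix integers $d\ge0$, $r\ge1$ and a number $\eta>0$. Let $I=[-d-r,d+r]$ and $W=[-d-2r,d+2r]$. Call the window $W$ *good* if $a_{j,y}^2\le1-\eta$ on $W$ and

$$
|e^{iLw\cdot\phi}-1|\ge\eta\qquad\text{for all nonzero }w\in\{-2,\dots,2\}^W. \tag{A5}
$$

Its probability of being good tends to one as $\eta\to0$.

Let $s_j=a_j\cdot\sigma_j$, with eigenstates $|{\uparrow}\rangle,|{\downarrow}\rangle$ and ladder operators $\sigma_j^\pm$. For a charge vector $\nu\in\{-1,0,1\}^I$, let $\sigma^\nu$ be the corresponding product of ladder operators. The sector $\mathcal O_\nu$ consists of the operators $\sigma^\nu f(s)$, where $f$ depends on the *neutral* spins, those with $j\in I$ and $\nu_j=0$. Every operator on $I$ decomposes uniquely into sectors. Define

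$$
g_j=\tfrac12L\gamma(1+a_{j,z}^2)+\tfrac12v\beta^2(1-a_{j,y}^2),\qquad m_j=L\gamma a_{j,z}/g_j,
$$

$$
\Gamma_\nu=\tfrac14\sum_{\nu_j\ne0}\bigl[L\gamma(3-a_{j,z}^2)+v\beta^2(1-a_{j,y}^2)\bigr]+\tfrac12v\beta^2\Bigl(\sum_j\nu_ja_{j,y}\Bigr)^2 .
$$

Note that $|m_j|\le2|a_{j,z}|/(1+a_{j,z}^2)\le1$. Let $Q$ generate independent flips of the neutral spins, with $Qs_j=-g_j(s_j-m_j)$. Let $\mu$ be the product state, diagonal in $s$, with means $m_j$. We also use $\mu$ for its distribution of spins.

**Lemma 2.** *Let $W$ be good and $\lambda,\Gamma$ sufficiently small. Let $\mathcal O$ be the sum of the sectors with $\nu$ supported in $[-d,d]$. There are real functions $\omega_\nu(s)=L\nu\cdot\phi+O(\lambda)$ such that*

$$
T(\sigma^\nu f)=\sigma^\nu e^{Q-\Gamma_\nu}(e^{i\omega_\nu}f)
$$

*satisfies Lemma 1 with $\delta_1=C(\lambda+\Gamma)$ and $\delta_2=C\Gamma(\lambda+\Gamma)+C\lambda^r$. The bound on the mean in (A3) holds for every operator on $I$ of norm at most one.*

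*Proof. Dressing.* Let $U_W$ be the layer unitary restricted to $W$, and give each edge its own coupling. At zero coupling, (A5) makes its spectrum simple, with gaps at least $\eta/L$. Its eigenprojections $\Pi_s$ and eigenphases $E(s)$ are therefore analytic in the couplings and angles, with bounded derivatives. Set $\Omega|s\rangle=\Pi_s|s\rangle/\|\Pi_s|s\rangle\|$. Then

$$
U_W=\Omega e^{-iE}\Omega^\dagger,\qquad \Omega=1+O(\lambda),\qquad E=\tfrac12\sum_j\phi_js_j+O(\lambda).
$$

When an edge is switched off, $\Omega$ factorizes and $E$ is additive across it. By Taylor's theorem, a smooth function that vanishes whenever any one of $\ell$ specified couplings vanishes is $O(\lambda^\ell)$. This has two consequences.

First, for $O$ supported on $I$, the commutator of $\Omega O\Omega^\dagger$ with $Z$ at either endpoint of $W$ is $O(\lambda^r)$. The gates crossing the boundary of $W$ can thus be dropped at this cost.

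Second, for $O\in\mathcal O_\nu$ we have $e^{iE}Oe^{-iE}=e^{i\Delta_\nu(s)}O$. Here $\Delta_\nu$ is the difference between $E$ with the charged spins set to $\nu$ and $E$ with them set to $-\nu$. Flipping a spin at distance $\ell$ from the interval spanned by the charges changes $\Delta_\nu$ by $O(\lambda^\ell)$. Define $\omega_\nu=L\Delta_\nu$ with all spins outside $I$ set to $+1$. Iterating over the layers gives, for $\|O\|\le1$,

$$
U^{\dagger L}\Omega O\Omega^\dagger U^L=\Omega(e^{i\omega_\nu}O)\Omega^\dagger+O(\lambda^r). \tag{A6}
$$

*Damping and drive.* Let $\mathcal U$ be Heisenberg evolution through one layer unitary at $\lambda=0$. It acts on $\mathcal O_\nu$ as $e^{i\nu\cdot\phi}$. Let $\mathcal L$ be the sum of the single-site generators $X_j\mapsto-X_j/2$, $Y_j\mapsto-Y_j/2$, $Z_j\mapsto1-Z_j$. On operators $X$ supported in $W$, the map $\Psi$ is smooth in $(\gamma,\beta^2,\lambda)$, so

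$$
\Psi X=U^{\dagger L}XU^L+\mathcal G\,\mathcal U^LX+O\bigl(\Gamma(\lambda+\Gamma)\|X\|\bigr),
$$

$$
\mathcal G=\gamma\sum_{l=1}^L\mathcal U^l\mathcal L\,\mathcal U^{-l}-\tfrac12v\beta^2[Y,[Y,\cdot\,]]. \tag{A7}
$$

Let $P_\nu$ project onto $\mathcal O_\nu$. The charge-preserving part of $\mathcal L$ sends $s_j$ to $a_{j,z}-\frac12(1+a_{j,z}^2)s_j$ and multiplies $\sigma_j^\pm$ by $-\frac14(3-a_{j,z}^2)$.

For the double commutator, split each $Y_j$ into parts parallel and transverse to $s_j$. The parallel parts contribute $(\sum_j\nu_ja_{j,y})^2$. Transverse parts preserve the charges only when both act on the same site. They then multiply $s_j$ by $1-a_{j,y}^2$ and $\sigma_j^\pm$ by half that amount. Thus $P_\nu\mathcal G$ acts on $\mathcal O_\nu$ as $Q-\Gamma_\nu$.

*Removing the other charges.* For $O\in\mathcal O_\nu$, define

$$
\mathcal JO=\Omega O\Omega^\dagger+\sum_{\nu'\ne\nu}\frac{P_{\nu'}\mathcal GO}{1-e^{iL(\nu'-\nu)\cdot\phi}} .
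$$

By (A5), the sum is $O(\Gamma)$, which gives $\delta_1$. Write $c_{\nu'}$ for the reciprocal of its denominator. By (A6) and (A7), both $\Psi\mathcal JO$ and $\mathcal JTO$ contain $\Omega(e^{i\omega_\nu}O)\Omega^\dagger+e^{iL\nu\cdot\phi}P_\nu\mathcal GO$. Their coefficients of $P_{\nu'}\mathcal GO$ are

$$
e^{iL\nu\cdot\phi}+c_{\nu'}e^{iL\nu'\cdot\phi}\qquad\text{and}\qquad c_{\nu'}e^{iL\nu\cdot\phi},
$$

which are equal. All remaining terms are bounded by $\delta_2$.

On a good window, $g_j\ge c\Gamma$, and $\Gamma_\nu\ge c\Gamma$ for $\nu\ne0$. This gives the required decay of $T^k$. Finally, let $X$ lie in any charged sector $\mathcal O_{\nu'}$ on $I$. Stationarity gives $\mathbb E\langle X\rangle=e^{iL\nu'\cdot\phi}\mathbb E\langle X\rangle+O((\lambda+\Gamma)\|X\|)$. By (A5), $\mathbb E\langle X\rangle=O((\lambda+\Gamma)\|X\|)$, while $\mu(X)=0$. ∎

Since $u_1$ is independent of the preceding state, the two lemmas give

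$$
\Bigl(\sum_k\bigl|K_k(O)-iv\beta\,\mu([Y,T^kO])\bigr|^2\Bigr)^{1/2}\le C\delta\|O\|,\qquad
\delta\le C(\sqrt\Gamma+\lambda+\lambda^r/\Gamma). \tag{A8}
$$

Only sectors with a single charge contribute to the main term. If $T^k(\sigma_j^+f)=\sigma_j^+f_k$, then

$$
\mu([Y,\sigma_j^+f_k])=-\tfrac12\langle{\downarrow}|Y_j|{\uparrow}\rangle\,m_j\,\mu(f_k). \tag{A9}
$$

Negative charges follow by taking adjoints. For $O=Z_0$, write $\omega$ and $\Gamma_+$ for the frequency and rate of the single charge $+1$ at site $0$. Using $ZY=-iX$, the main term of (A8) becomes

$$
v\beta m_0\operatorname{Re}[\zeta\chi(k)],\qquad
\zeta=-a_{0,x}+ia_{0,y}a_{0,z},\qquad
\chi(k)=e^{-\Gamma_+k}\,\mathbb E\exp\Bigl(i\sum_{t=1}^k\omega(s(t))\Bigr). \tag{A10}
$$

Here $s(t)$ is the stationary flip process generated by $Q$. By the analyticity above, $\omega-L\phi_0$ and its derivative in $\phi_0$ are $O(\lambda)$ in a fixed neighborhood of any good choice of angles.

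## Appendix B. Edges of the Band

Set $r=\lfloor1/\alpha\rfloor+1$, so that $\tau\lambda^r\to0$.

We first bound $M$ by the kernels. Condition on the true outcome $z\in\{\pm1\}^n$ of one shot, and put $\varrho=1-2\varepsilon$. A readout with weights $w_j$ on $Z_j$ and $w'_j$ on $Z_jZ_{j+1}$ has variance

$$
(1-\varrho^2)\sum_j(w_j+\varrho z_{j+1}w'_j+\varrho z_{j-1}w'_{j-1})^2+(1-\varrho^2)^2\sum_jw_j'^2
\ \ge\ c_\varepsilon(|w|^2+|w'|^2).
$$

The feature covariance is therefore at least $c_\varepsilon/S$ times the identity. The least-squares formula and translation invariance of the seed distribution give, for every $k_0$,

$$
M\le\frac{k_0}\tau+C_\varepsilon SA\sum_{O\in\{Z_0,\,Z_0Z_1\}}\mathbb E\sum_{k_0<k\le\tau}K_k(O)^2. \tag{B1}
$$

Each inner sum is at most one by (A1). We may thus work on good windows with $d=1$, and let $\eta\to0$ after $\tau\to\infty$.

### Proof of Theorem 1(a)

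After passing to subsequences, there are four cases.

*Case 1: $\Gamma\tau\to0$.* Use (A2) with $H=\tau$. Since $\tau\delta_2\to0$, we get $\sum_{k\le\tau}K_k^2\le C\beta^2\tau+o(1)\to0$. Take $k_0=0$.

*Case 2: $\Gamma\tau$ has a finite positive limit.* Then $\beta^2/\Gamma\to0$ or $\gamma/\Gamma\to0$. Since $|m_j|\le C\gamma/\Gamma$, (A8) and (A9) give $\sum_kK_k^2\le C\beta^2\gamma^2/\Gamma^3+o(1)\to0$. Take $k_0=0$.

*Case 3: $\Gamma\tau\to\infty$ and $\Gamma\to0$.* Take $k_0=\lceil\sqrt{\tau/\Gamma}\rceil$. Then $k_0/\tau\to0$, and (A8) bounds the sum over $k>k_0$ by $Ce^{-c\Gamma k_0}+o(1)\to0$.

*Case 4: $(\beta,\gamma)\to(\beta_0,\gamma_0)\ne(0,0)$.* By (A1), the sum over $k>k_0$ is at most $\inf_z\|\Psi^{k_0}O-z\|^2$, where $z$ ranges over scalars. For fixed $k_0$, $\Psi^{k_0}O$ converges to $\bar\Psi^{k_0}O$, where $\bar\Psi$ is the uncoupled averaged map on two qubits. It suffices to show that $\bar\Psi^{k_0}O$ almost surely tends to a scalar as $k_0\to\infty$.

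For $\gamma_0>0$ this follows from strict contractivity. For $\gamma_0=0$, the map is $\mathcal U^L$ followed by the average over input rotations. That average strictly decreases the Hilbert–Schmidt norm of every operator that does not commute with $Y$. An eigenoperator of $\bar\Psi$ with unimodular eigenvalue must therefore commute with $Y$ and be an eigenoperator of $\mathcal U^L$. It then commutes with every $\mathcal U^{Lk}Y$.

Almost surely, $\sigma_0^\pm$ and $\sigma_1^\pm$ occur in $Y$ with nonzero coefficients and distinct nonzero frequencies. The eigenoperator commutes with all four and is a scalar. Hence $\bar\Psi$ has spectral radius below one on traceless operators. ∎

### Proof of Theorem 1(b)

In this proof, $c$ and $C$ depend only on $L,\Lambda,\varepsilon$. Take $d=0$ and $\lfloor\tau/(4r+1)\rfloor$ disjoint windows. Call a window *usable* if it is good and its central axis has $|a_x|,|a_z|\ge1/2$. For small $\eta$, this has probability at least $c$. On a usable window, $|m_0\zeta|\ge c$.

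Let $s_*$ be a most probable configuration of the $2r$ neutral spins, so $\mu(s_*)\ge4^{-r}$. Put $\omega_*=\omega(s_*)$ and $\psi=\arg(m_0\zeta)$. Bounding the probability of a flip in (A10) gives

$$
\Bigl|\chi(k)-\sum_s\mu(s)e^{i\omega(s)k}\Bigr|\le Crk/\tau .
$$

Let $N=\lfloor c_14^{-r}\tau/r\rfloor$ and $t_k=(1-k/N)\cos(\omega_*k+\psi)$ for $1\le k<N$. Positivity of the Fejér kernel gives

$$
\sum_{k=1}^{N-1}(1-k/N)\cos(xk)\ge-\tfrac12\quad\text{for all }x,
$$

and the sum equals $(N-1)/2$ at $x=0$. The terms at frequency $\omega(s)+\omega_*=2L\phi_0+O(\lambda)$ have bounded sums by (A5). Therefore

$$
\sum_kt_k\operatorname{Re}[m_0\zeta\chi(k)]\ge c4^{-r}N-CrN^2/\tau-O_{r,\eta}(1).
$$

Choose $c_1$ small. The error in (A8) contributes $o(\sqrt\tau)$, so for large $\tau$,

$$
\sum_kt_kK_k(Z_0)\ge c\beta4^{-r}N. \tag{B2}
$$

Divide the frequency circle into $\tau$ equal arcs. The configuration $s_*$ depends only on the axes, and $\omega_*=L\phi_0+O(\lambda)$ has derivative $L+O(\lambda)$. A window is thus usable with frequency in a given arc with probability at most $C/\tau$. The windows are independent, so the expected number of occupied arcs is at least $c\tau/r$. Selecting nonadjacent arcs gives a set $\mathcal I$ of centers whose frequencies are separated by $2\pi/\tau$, with $\mathbb E|\mathcal I|\ge c\tau/r$.

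The large sieve inequality [21] states that, for frequencies $\omega_i$ separated by $\Delta$ modulo $2\pi$,

$$
\sum_{k=1}^N\Bigl|\sum_iz_ie^{i\omega_ik}\Bigr|^2\le(N+2\pi/\Delta)\sum_i|z_i|^2 .
$$

Let $x_i\in[-1,1]$ be the measured $Z$ feature at center $i$, and set $\hat u_k=\sum_{i\in\mathcal I}t_k^{(i)}x_i$. The large sieve gives $\sum_k\operatorname{Var}\hat u_k\le2\tau|\mathcal I|$, even for one shot. By Cauchy–Schwarz and (B2),

$$
\mathrm{MC}\ge\frac{\bigl(\sum_k\operatorname{Cov}(\hat u_k,u_k)\bigr)^2}{v\sum_k\operatorname{Var}\hat u_k}
\ge\frac{c\,|\mathcal I|\,\beta^216^{-r}N^2}{\tau}.
$$

Thus $\liminf M\ge c\,256^{-r}/r^3$, which proves the claim. ∎

### Proof of Theorem 1(c)

By (a), we may assume that $\beta^2\tau$ and $\gamma\tau$ stay in a compact subset of $(0,\infty)$. Let $D=\lceil1/\alpha\rceil-1$, so that $\lambda^D\tau\to\infty$. The claim is trivial for $D=0$. By (A9), the main term of each kernel in (B1) is bounded by at most four terms $\beta|\mu(f_k)|$, each with $\|f\|\le1$. Consider one such term, and label its charged site $0$.

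*Line splitting.* Let $\lambda_1,\dots,\lambda_\ell$ be the couplings on the path from site $0$ to site $\ell$. At $\lambda_1=0$, first-order perturbation theory gives $\partial_{\lambda_1}E=\langle Z_0\rangle\langle Z_1\rangle$, evaluated in eigenvectors of the two separated pieces. The factor $\langle Z_1\rangle$ is the derivative of the right piece's eigenphase under an added gate $e^{-ixZ_1}$. Differentiating in $\lambda_2$ at zero now isolates site 1 and produces the second derivative of its eigenphase in $x$.

An isolated site has eigenphases $s_j\vartheta(x)$, where

$$
\cos\vartheta=\cos x\cos(\phi_j/2)-a_{j,z}\sin x\sin(\phi_j/2).
$$

Hence $\vartheta'(0)=a_{j,z}$ and $\vartheta''(0)=(1-a_{j,z}^2)\cot(\phi_j/2)$. Repeating the argument along the path yields

$$
\partial_{\lambda_1}\cdots\partial_{\lambda_\ell}E\big|_0=J_\ell\,s_0\cdots s_\ell,\qquad
J_\ell=a_{0,z}a_{\ell,z}\prod_{0<j<\ell}(1-a_{j,z}^2)\cot(\phi_j/2).
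$$

The change in $\omega$ under a flip of $s_\ell$ vanishes if any edge of the path is off. It therefore equals $\pm4LJ_\ell\lambda^\ell+O(\lambda^{\ell+1})$. The left side has analogous coefficients $J_{-\ell}$. Almost surely, $J_{\pm\ell}$ and $J_\ell\pm J_{-\ell}$ are all nonzero.

Group the configurations into classes $\xi$ according to their spins at $0<|j|\le D$. Within a class, $\omega$ equals a constant $\omega_\xi$ up to $O(\lambda^{D+1})$. Considering the smallest distance at which two classes differ shows that their frequencies are separated by a positive, seed-dependent multiple of $\lambda^D$.

*Averaging over time.* Choose a block length $N$ with $N\lambda^D\to\infty$, $N\lambda^{D+1}\to0$, and $N/\tau\to0$. For $0\le t<N$, the definition of $T$ gives

$$
\mu(f_{k+t})=\sum_\xi\mu(\mathbf 1_\xi f_k)e^{i\omega_\xi t}+o(1),\qquad
|\mu(\mathbf 1_\xi f_k)|\le\mu(\xi)e^{-\Gamma_+k}.
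$$

Distinct classes are asymptotically orthogonal over a block. Summing over blocks and using $\Gamma_+\ge v\beta^2/4$, we obtain

$$
\beta^2\sum_{k\le\tau}|\mu(f_k)|^2\le C\sum_\xi\mu(\xi)^2+o(1)=C\prod_{0<|j|\le D}\frac{1+m_j^2}2+o(1),
$$

with an absolute constant $C$. Now $|m_j|\le2|a_{j,z}|/(1+a_{j,z}^2)$, the $a_{j,z}$ are independent and uniform on $[-1,1]$, and

$$
\int_0^1\frac12\Bigl(1+\frac{4x^2}{(1+x^2)^2}\Bigr)dx=\frac\pi4 .
$$

Inserting this in (B1) with $k_0=0$ and applying reverse Fatou gives $\limsup M\le C'(\pi/4)^{2D}$. Since $D\ge1/\alpha-1$, the claim follows after adjusting $C'$. ∎

## Appendix C. Transfer

Assume (3) with $b$ small. Set $\Gamma_*=5L\gamma/8$ and

$$
F(\omega)=\sum_{k\ge1}e^{-\Gamma_*k}\cos(\omega k)\,u_k .
$$

Independence of the inputs gives

$$
\|F(\omega)\|_4\le C\sqrt\tau,\qquad \|F(\omega)-F(\omega')\|_4\le C\tau^{3/2}|\omega-\omega'|. \tag{C1}
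$$

Let $r=\lfloor1/\alpha\rfloor+1$ and fix a small $\eta'>0$. Choose $\eta\le1/4$ so that, whenever $L\phi_0\in[\eta',\pi-\eta']$, the other angles in $[-3r,3r]$ satisfy (A5) with $2\eta$ with probability at least $1/2$. In this appendix, $C$ depends only on $L$ and $\varepsilon$. The constant $C_\eta$ and those in $O(\cdot)$ may also depend on $r,\eta,\eta'$, but not on $b$.

### Proof of Theorem 2(a)

Call the window $[-3r,3r]$ *tuned* if it is good, its central axis lies within $b$ of $(1,0,1)/\sqrt2$, and its other axes lie within $b$ of $(0,0,1)$.

Apply Lemma 2 with $d=r$. By (A3), every $X$ on $[-r,r]$ satisfies

$$
\|\langle X\rangle-\mu(X)\|_2\le(C_\eta\sqrt b+o(1))\|X\|.
$$

Now apply Lemma 2 with $d=0$. Replacing $\langle[Y,T^kZ_0]\rangle'$ by its value in $\mu$ changes the norm in (A2) by at most $C_\eta\beta(\sqrt b+o(1))/\sqrt\Gamma=O(b)+o(1)$. Orthogonality of martingale increments then gives, in $L^2$,

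$$
\langle Z_0\rangle-\mathbb E\langle Z_0\rangle=\beta m_0\sum_k\operatorname{Re}[\zeta\chi(k)]u_k+O(b)+o(1).
$$

On a tuned window, $m_0\zeta=-2/3+O(b)$, $\Gamma_+=\Gamma_*(1+O(b))$, and $m_j=1-O(b)$ for $j\ne0$. The probability that some neutral spin is $-1$ at some time up to $k$ is $O(b(1+k/\tau))$. Let $\omega_0$ be the frequency when all neutral spins are $+1$. Then

$$
\bigl\|\langle Z_0\rangle-\mathbb E\langle Z_0\rangle+\tfrac23\beta F(\omega_0)\bigr\|_2\le C_\eta b+o(1). \tag{C2}
$$

A centered and rescaled $Z$ feature therefore estimates $F(\omega_0)$ with mean-squared error at most $C_\eta\tau(b+1/(bS))+o(\tau)$.

Divide $[\eta',\pi-\eta']$ into bins of length between $h/(2\tau)$ and $h/\tau$. Since $\omega_0=L\phi_0+O(\lambda)$ has derivative $L+O(\lambda)$, a window is tuned with frequency in a given bin with probability at least $c_2h/\tau$. Here $c_2>0$ depends only on $L,r,\eta,\eta',b$. Disjoint windows are independent. After decreasing $c_2$, a bin is thus empty with probability at most $e^{-c_2Ah}$.

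On each occupied bin, let $\hat F(\omega)$ be the estimate from one of its windows. Set $\hat F=0$ elsewhere. By (C1),

$$
\frac1\tau\,\mathbb E\int_0^\pi|F-\hat F|^2d\omega\le C(\eta'+h^2+e^{-c_2Ah})+C_\eta\Bigl(b+\frac1{bS}\Bigr)+o(1). \tag{C3}
$$

The quantities

$$
\hat u_k=\frac2\pi e^{\Gamma_*k}\int_0^\pi\hat F(\omega)\cos(\omega k)\,d\omega
$$

are affine readouts, and the same integral of $F$ equals $u_k$. Since $\Gamma_*\tau\le5L/4$, Bessel's inequality bounds $1-M$ by $C$ times the right side of (C3). Choose $\eta'$ and $h$ small, then $b$ small, and finally $S_0$ and $A$ large. This makes $1-M\le p(1-q)$, and (2) finishes the proof. ∎

### Proof of Theorem 2(b)

First let $\lambda=0$. Given the inputs, the state is a product, with $z_j=\langle Z_j\rangle$. Each $z_j$ depends only on its own mixer. Hence (C2) holds with $\omega_j=L\phi_j$ whenever $a_j$ is within $b$ of $(1,0,1)/\sqrt2$ and $L\phi_j\in[\eta',\pi-\eta']$.

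Each layer contracts Bloch-vector differences by at least $\sqrt{1-\gamma}$. Changing $u_k$ thus changes $z_j$ by at most $C\beta e^{-c\gamma k}$. The bounded-differences inequality gives $\|z_j-\mathbb Ez_j\|_6\le C\sqrt b$, and the same bound holds for $\beta F$. By $\|X\|_4\le\|X\|_2^{1/4}\|X\|_6^{3/4}$, the remainder in (C2) has $L^4$ norm $O(b^{5/8})+o(1)$. Hence, for two such adjacent qubits,

$$
\bigl\|(z_0-\mathbb Ez_0)(z_1-\mathbb Ez_1)-\tfrac49\beta^2F(\omega_0)F(\omega_1)\bigr\|_2\le C_\eta b^{9/8}+o(1).
$$

The centered product is affine in $\langle Z_0\rangle$, $\langle Z_1\rangle$, and $\langle Z_0Z_1\rangle$, with bounded coefficients.

Now restore $\lambda\le\kappa/\tau$. Under $k$ uncoupled steps, each of these three observables stays on two sites and is within $Ce^{-c\gamma k}$ of a scalar. Switching on the coupling one step at a time therefore changes its expectation by at most $C\lambda\sum_ke^{-c\gamma k}\le C\kappa$, for every input history. An affine readout thus estimates $F(\omega_0)F(\omega_1)$ with mean-squared error at most

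$$
C_\eta\tau^2\bigl(b^{1/4}+(\kappa^2+1/S)/b^2\bigr)+o(\tau^2).
$$

Use products of the previous bins in $[0,\pi]^2$. Each disjoint pair of qubits meets the conditions above in a given square with probability at least $c_3h^2/\tau^2$. With $n\ge A\tau^2$, the square is empty with probability at most $e^{-c_3Ah^2/3}$.

The double cosine coefficients of $F(\omega)F(\omega')$ are $e^{-\Gamma_*(k+l)}u_ku_l$. By (C1) and Bessel's inequality, the mean NMSE of the $\binom\tau2$ orthogonal tasks $u_ku_l$ is at most

$$
C(\eta'+h^2+e^{-c_3Ah^2/3})+C_\eta\bigl(b^{1/4}+(\kappa^2+1/S)/b^2\bigr)+o(1).
$$

Choose the parameters in the same order as before, with $\kappa$ small after $b$. Markov's inequality proves the claim. ∎

### Proof of Theorem 2(c)

Call site $0$ *pinned* if both $V_{-1}$ and $V_1$ are within $b/\tau$ of a diagonal unitary. Under Haar measure, this has probability at least $c(b/\tau)^4$.

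Let $\mathcal O$ be the operators on $\{-1,0,1\}$ that are diagonal on sites $\pm1$. Let $T$ be the Heisenberg step with $\beta=0$ and with $V_{\pm1}$ replaced by those diagonal unitaries. For every $\lambda$, this map preserves $\mathcal O$, because the gates joining $\pm1$ to $\pm2$ commute with it.

Under this evolution, the neighbors decay classically to $|0\rangle$. Afterwards, site $0$ contracts as an isolated qubit with mixer $V'=e^{-2i\lambda Z}V_0$. So $T^k$ converges at rate $c\gamma$ to a state $\mu$ with both neighbors in $|0\rangle$. Replacing the gates one at a time gives $\|\Psi O-TO\|\le Cb\|O\|/\tau$, since the mean input is zero. Lemma 1 applies with $\mathcal J$ the identity, $\delta_1=0$, and $\delta_2=Cb/\tau$.

By (A3), each neighbor has mean excitation probability $O(b)+o(1)$, and

$$
\|\langle X\rangle-\mu(X)\|_2\le(C\sqrt b+o(1))\|X\|\qquad(X\in\mathcal O).
$$

For such $X$, the operator $[Y_0,X]$ lies in $\mathcal O$. The operator $[Y_{\pm1},X]$ is off-diagonal on a neighbor, so its expectation is at most $C\|X\|$ times the square root of that neighbor's excitation probability. Inserting these bounds in (A2) yields, in $L^2$,

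$$
\langle Z_0\rangle-\mathbb E\langle Z_0\rangle=\frac{i\beta}2\sum_k\mu([Y_0,T^kZ_0])\,u_k+O(b)+o(1).
$$

The coefficients involve only the block with both neighbors in $|0\rangle$, so they depend on $\lambda$ and $V_0$ only through $V'$. The same expansion therefore holds for an uncoupled qubit with mixer $V'$. It follows that (C2) holds for the pinned site whenever $V'$ meets the axis and angle conditions used in part (b).

The mixer $V'$ is Haar random and independent of $V_{\pm1}$. Each disjoint triple thus fills a given bin with probability at least $c_4h/\tau^5$, where $c_4>0$ is independent of $\lambda$ and $\tau$. With $n\ge A\tau^5$, the reconstruction in part (a) applies. Taking $b$ small enough for all three parts, and then choosing common values of $S_0$ and $A$, completes the proof of Theorem 2. ∎
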